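\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark: }#1\par\medskip}
\newenvironment{pf}{\par\noindent{\sl Proof.}\quad}{\hfill Q.E.D.\par\medskip}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{\bf Regularity of the $\tau$-cocycle for an arbitrary generalized Cartan matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
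We prove that the $\tau$-cocycle of the birational Weyl group action of
Noumi and Yamada is polynomial, with integer coefficients, for every
generalized Cartan matrix, symmetrizable or not. We also prove their
regularity conjecture of 1998 in full, and find the exact hypothesis under
which its conclusion holds. The proofs rest on a criterion for regularity in
terms of linear differential equations, which shows in addition that the
universal $\tau$-polynomials are irreducible.
\end{abstract}

\section*{Introduction}

In this paper we study the $\tau$-cocycle attached to birational actions of
Weyl groups of Kac-Moody type. Noumi and Yamada \cite{NY1} introduced a family
of such actions, depending on a generalized Cartan matrix (GCM) $A$ and an
auxiliary matrix $U$. They conjectured that, under a skew-symmetry condition on
$U$, the cocycle takes polynomial values with integer coefficients on the
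fundamental weights. Yamada \cite{Y} proved this in type $A$. In \cite{NY2},
Noumi and Yamada constructed a second family from nilpotent Poisson algebras,
and proved polynomiality when $A$ is symmetrizable; integrality is stated
there in a remark, for algebras with a $\BZ$-form. Kuroki \cite{Ku1,Ku2}
quantized the second family and proved the regularity of the quantum
$\tau$-functions, again for symmetrizable $A$. The proof in \cite{NY2} uses the
invariant bilinear form, and the proof in \cite{Ku2} uses translation functors.
For non-symmetrizable $A$ the rescaling which embeds the first family in the
second is not available either, so that there are two separate problems.

We solve both. For the Poisson family we remove the symmetrizability
assumption from \cite[Theorem 1.3]{NY2} and prove integrality. For the family of
\cite{NY1} we determine all pairs $(A,U)$ with a regular cocycle; they include
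those of the conjecture. The main tool is a set of locally nilpotent
derivations $\partial_i$ such that $\partial_i$ measures the pole created by the
reflection $s_i$ and commutes with all the other reflections.

\medskip
Section 1 contains the statements. After some computations in rank 2 in
Section 2, we construct the derivations $\partial_i$ in Section 3. In Section 4
we prove the criterion for regularity, and deduce from it the Weyl group
relations, the regularity of the cocycle and the irreducibility of its values.
The classification for the family of \cite{NY1} is completed in Section 5.
Section 6 removes symmetrizability from Kuroki's theorem for enveloping
algebras. In Section 7 we comment on related work and on the limits of the results.

\section{Summary of results}

\subsection{Birational realization of the Weyl group}

Let $A=(a_{ij})_{i,j\in I}$ be a GCM. We take $I$ finite; this is no restriction
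for regularity, since an element of the Weyl group involves only finitely many
indices. Put
\[
Q=\bigoplus_{i\in I}\BZ\alpha_i,\qquad Q_+=\sum_{i\in I}\BZ_{\ge0}\alpha_i,\qquad
L=Q\oplus\bigoplus_{i\in I}\BZ\Lambda_i,
\]
and define linear forms $h_i$ on $L$ by $\br{h_i,\alpha_j}=a_{ij}$ and
$\br{h_i,\Lambda_j}=\delta_{ij}$. For $\beta\in Q$ we write
$\beta=\sum_i\beta_i\alpha_i$. The Weyl group $W=\br{r_i\ (i\in I)}$ acts on $L$ by
$r_i\Lambda=\Lambda-\br{h_i,\Lambda}\alpha_i$. We call $\Lambda$ {\em dominant} if
$\br{h_i,\Lambda}\ge0$ for all $i$.

We also fix a GCM $C=(c_{ij})_{i,j\in I}$ with $c_{ij}c_{ji}=a_{ij}a_{ji}$ for all
$i,j$. It has the same Weyl group as $A$. The cases of interest are $C=A$ and
$C={}^tA$.

Let $\CA_0$ be a commutative $\BC$-algebra without zerodivisors, equipped with
derivations $D_i$ and nonzero elements $\varphi_i$ $(i\in I)$, and generated by the
elements $D_{i_1}\cdots D_{i_p}\varphi_j$ $(p\ge0)$. We call $\CA_0$ a
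{\em nilpotent differential algebra of type $(A,C)$} if, for all $i\ne j$ and
$m=-a_{ij}$,
\begin{equation}\label{rel}
\begin{array}{ll}
\text{(a)}& \ad(D_i)^{m+1}(D_j)=0,\\[2pt]
\text{(b)}& D_i\varphi_i=0,\qquad D_i^{m+1}\varphi_j=0,\\[2pt]
\text{(c)}& m\,D_i^{m-1}D_j\varphi_i=c_{ij}\,D_i^{m}\varphi_j\qquad\text{if } m\ge1.
\end{array}
\end{equation}
The basic example is a {\em nilpotent Poisson algebra} in the sense of \cite{NY2}:
a Poisson domain generated, as a Poisson algebra, by nonzero elements
$\varphi_i$ satisfying the Serre relations. Here $D_i=\{\varphi_i,\cdot\,\}$ and
$C=A$, and (c) follows from $D_j\varphi_i=-D_i\varphi_j$.

By (a) and (b), each $D_i$ is locally nilpotent. Let $\CA=\CA_0[\lambda]$ be the
polynomial ring in $\lambda=(\lambda_i)_{i\in I}$ over $\CA_0$, let $\CK$ be its field of
fractions, and let $\CK[L]=\bigoplus_{\Lambda\in L}\CK\tau^\Lambda$ be the group ring.
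With $t_i=\lambda_i/\varphi_i$, we set
\begin{equation}\label{si}
s_i(\lambda_j)=\lambda_j-c_{ji}\lambda_i,\quad
s_i(\psi)=\sum_{k\ge0}\frac{t_i^k}{k!}D_i^k\psi,\quad
s_i(\tau^\Lambda)=\varphi_i^{\br{h_i,\Lambda}}\tau^{r_i\Lambda}
\end{equation}
for $\psi\in\CA_0$. Since $s_i(t_i)=-t_i$, this defines an involutive automorphism of
$\CA[\varphi_i^{-1}][L]$, and hence of $\CK[L]$.

\begin{thm}\label{thm-W}
The assignment $r_i\mapsto s_i$ defines an action of $W$ on $\CK[L]$.
\end{thm}

\noindent
For nilpotent Poisson algebras this is due to Noumi and Yamada
\cite[Theorems 1.1 and 1.2]{NY2}. The proof given below needs no case-by-case
computation.

\subsection{Regularity of the $\tau$-cocycle}

The {\em $\tau$-cocycle} is defined by
$w(\tau^\Lambda)=\phi_w(\Lambda)\tau^{w\Lambda}$. Thus $\phi_1(\Lambda)=1$ and
\begin{equation}\label{cocycle}
\phi_{r_iw}(\Lambda)=\varphi_i^{\br{h_i,w\Lambda}}\,s_i(\phi_w(\Lambda)).
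\end{equation}
It depends on $\Lambda$ only through the numbers $\br{h_i,\Lambda}$, so it agrees with
the cocycle of \cite{NY1,NY2}, where a smaller lattice is used.

\begin{thm}\label{thm-reg}
Let $A$ be an arbitrary GCM and $\CA_0$ a nilpotent differential algebra of type
$(A,C)$, for instance a nilpotent Poisson algebra. For $w\in W$ and dominant
$\Lambda\in L$, one has $\phi_w(\Lambda)\in\CA$. Moreover, $\phi_w(\Lambda)$ is a
polynomial with integer coefficients in the $\lambda_j$ and the elements
\begin{equation}\label{div}
\frac{D_{i_1}^{k_1}}{k_1!}\cdots\frac{D_{i_p}^{k_p}}{k_p!}\,\varphi_j .
\end{equation}
\end{thm}

We turn to the family of \cite{NY1}. Let $U=(u_{ij})$ be a complex matrix such that
\begin{equation}\label{U}
\begin{array}{ll}
u_{ij}=0 &\text{if $i=j$ or $a_{ij}=0$},\\[2pt]
u_{ji}=a_{ji}u_{ij}&\text{if $a_{ij}=-1$ and $a_{ji}\ge-3$}.
\end{array}
\end{equation}
By \cite[Theorem 2.1]{NY1}, $W$ acts on $\BC(\lambda,\varphi)[L]$, where the
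$\lambda_j,\varphi_j$ are independent variables, by
\begin{equation}\label{siU}
s_i(\lambda_j)=\lambda_j-a_{ij}\lambda_i,\quad
s_i(\varphi_j)=\varphi_j+\frac{\lambda_i}{\varphi_i}u_{ij},\quad
s_i(\tau^\Lambda)=\varphi_i^{\br{h_i,\Lambda}}\tau^{r_i\Lambda}.
\end{equation}
(In \cite{NY1} the variables are called $\alpha_j$ and $f_j$.) Conjecture 2.5 of
\cite{NY1} asserts that, if $u_{ij}a_{ji}+a_{ij}u_{ji}=0$ for all $i,j$, then each
$\phi_w(\Lambda_k)$ is a polynomial in the $\lambda_j,\varphi_j,u_{ij}$ with integer
coefficients.

\begin{thm}\label{thm-U}
Let $A$ be an arbitrary GCM and let $U$ satisfy \eqref{U}. For the action
\eqref{siU}, all the $\phi_w(\Lambda_k)$ $(w\in W,\ k\in I)$ belong to
$\BC[\lambda,\varphi]$ if and only if
\begin{equation}\label{sharp}
u_{ij}\,(u_{ji}-a_{ji}u_{ij})=0\qquad\text{whenever } a_{ij}=-1 .
\end{equation}
In that case they are polynomials in the $\lambda_j,\varphi_j,u_{ij}$ with integer
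coefficients. In particular, Conjecture 2.5 of \cite{NY1} is true.
\end{thm}

\noindent
Note that no condition is needed on a pair $i,j$ with $a_{ij},a_{ji}\le-2$.

\subsection{A criterion for regularity}

An {\em admissible module} of type $(A,C)$ is a $Q_+$-graded $\BQ$-vector space
$V=V_0\oplus N$, $N=\bigoplus_{\gamma\ne0}V_\gamma$, with operators $D_i$ of degree
$\alpha_i$ and $\partial_i$ of degree $-\alpha_i$, such that the following hold.
\begin{itemize}
\item[(V1)] $V_0$ has basis $(\lambda_i)_{i\in I}$, $V_{\alpha_i}$ has basis $\varphi_i$, and
$V_{k\alpha_i}=0$ for $k\ge2$. The space $N$ is spanned by the
$D_{i_1}\cdots D_{i_p}\varphi_j$, and each $D_i$ is locally nilpotent.
\item[(V2)] $D_i\lambda_j=-c_{ji}\varphi_i$ and $\partial_i\varphi_i=\lambda_i$.
\item[(V3)] $[\partial_i,D_j]v=\delta_{ij}\br{h_i,\gamma}v$ for $v\in V_\gamma$, $\gamma\ne0$.
\end{itemize}
Put $R=\BC\otimes\Sym(V)$, a $Q_+$-graded polynomial ring. We define $s_i$ by
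\eqref{si} with $\CA_0=\BC\otimes\Sym(N)$; Theorem \ref{thm-W} will be seen to hold in
this setting as well. In Section 3 we show that the universal nilpotent Poisson
algebra is of this form, and that every nilpotent differential algebra is a
quotient of an algebra of this form.

We extend $\partial_i$ to a locally nilpotent derivation of $R$. For $P\ne0$, we denote
by $d_i(P)$ the largest $k$ with $\partial_i^kP\ne0$. Leibniz' rule gives
$d_i(PP')=d_i(P)+d_i(P')$.

\begin{thm}\label{thm-crit}
Let $x=P\tau^\Lambda$, where $\Lambda\in L$ and $P\in R$ is nonzero and homogeneous of
degree $\beta\in Q_+$. The following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $w(x)\in R[L]$ for all $w\in W$.
\item[$(2)$] $s_i(x)\in R[L]$ for all $i\in I$.
\item[$(3)$] $d_i(P)\le\br{h_i,\Lambda+\beta}$ for all $i\in I$.
\end{enumerate}
\end{thm}

\noindent
Since $W$ permutes the pairs $(\beta,\Lambda)$, this describes all elements of $R[L]$
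whose orbit is free of poles. Regularity of the cocycle is the case $P=1$.
The criterion also characterizes the values of the cocycle and gives their
factorization.

\begin{thm}\label{thm-irr}
Let $V$ be an admissible module and $w\in W$.
\begin{enumerate}
\item[$(1)$] Let $\Lambda$ be dominant and $\beta=\Lambda-w\Lambda$. The solutions $P\in R$ of
degree $\beta$ of the equations
\[
\partial_i^{\br{h_i,\Lambda}+1}P=0\qquad(i\in I)
\]
are exactly the elements of $\BC[\lambda]\,\phi_w(\Lambda)$. One has
$\phi_w(\Lambda)|_{\lambda=0}=\prod_i\varphi_i^{\beta_i}$.
\item[$(2)$] If $w\Lambda_j\ne\Lambda_j$, then $\phi_w(\Lambda_j)$ is irreducible in $R$. Two
such polynomials $\phi_w(\Lambda_j)$ and $\phi_{w'}(\Lambda_k)$ are coprime unless
$w\Lambda_j=w'\Lambda_k$, in which case they are equal.
\end{enumerate}
\end{thm}

\noindent
In particular, over the universal Poisson algebra the formula
\[
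w(\varphi_j)=\frac{\phi_w(\Lambda_j)\,\phi_{wr_j}(\Lambda_j)}
{\prod_{i\ne j}\phi_w(\Lambda_i)^{-a_{ij}}}
\]
of \cite{NY2} is the prime factorization of $w(\varphi_j)$, with no cancellation.

\subsection{Quantum $\tau$-functions}

Let $\frg=\frn_-\oplus\frh\oplus\frn$ be the Lie algebra with generators
$e_i,f_i,h_i$ and the Chevalley--Serre relations of $A$. For any GCM, the $h_i$
form a basis of $\frh$, and $\frn$ and $\frn_-$ are presented by the Serre relations
\cite[\S1.2]{Kumar}. Put $\rho=\sum_i\Lambda_i$. For a reduced decomposition
$w=r_{i_p}\cdots r_{i_1}$ and a dominant weight $\nu$, set
\[
F_w(\nu)=f_{i_p}^{n_p(\nu)}\cdots f_{i_1}^{n_1(\nu)},\qquad
n_k(\nu)=\br{h_{i_k},r_{i_{k-1}}\cdots r_{i_1}(\nu+\rho)}\ge1 .
\]

\begin{thm}\label{thm-q}
Let $A$ be an arbitrary GCM and let $\Lambda$ be dominant. There is a polynomial
$\Phi\in U(\frn_-)[\lambda]$ such that
\[
F_w(\nu+\Lambda)=\Phi(\nu)\,F_w(\nu)
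\]
for all dominant $\nu$, where $\Phi(\nu)$ is the value of $\Phi$ at
$\lambda_i=\br{h_i,\nu+\rho}$.
\end{thm}

\noindent
Kuroki \cite{Ku2} reduces the regularity of the quantum $\tau$-functions to this
divisibility, and proves it for symmetrizable $A$.

\section{Examples of rank 2}

\subsection{Cases of $A_2$ and $B_2$}

We take the universal Poisson algebra, and write $a=\lambda_1$, $b=\lambda_2$,
$x=\varphi_1$, $y=\varphi_2$, $z=\{x,y\}$. In type $A_2$, (V2) and (V3) give
\[
\partial_1=a\frac{\partial}{\partial x}-y\frac{\partial}{\partial z},\qquad
\partial_2=b\frac{\partial}{\partial y}+x\frac{\partial}{\partial z}.
\]
The solutions of $\partial_1^2P=\partial_2P=0$ in degree $\alpha_1+\alpha_2$ are the multiples
of $\phi_{r_2r_1}(\Lambda_1)=xy-bz$.

In type $B_2$, with $(a_{12},a_{21})=(-2,-1)$ and $z'=\frac12\{x,z\}$, we have
\[
\partial_1=a\frac{\partial}{\partial x}-2y\frac{\partial}{\partial z}
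-z\frac{\partial}{\partial z'},\qquad
\partial_2=b\frac{\partial}{\partial y}+x\frac{\partial}{\partial z}.
\]
For $P=x^2y+p\,xz+q\,z'$ one finds $\partial_2P=(b+p)x^2$ and
$\partial_1^2P=2(a^2-2ap+q)y$. Theorem \ref{thm-irr} therefore gives
\[
\phi_{r_1r_2r_1}(\Lambda_1)=x^2y-b\,xz-a(a+2b)z',
\]
which agrees with the table in \cite[\S2.3]{NY2}.

\subsection{Case of $(a_{12},a_{21})=(-1,-n)$}\label{sec-nec}

Consider the action \eqref{siU}, and put $z=\varphi_1\varphi_2$ and
$\delta=u_{21}+nu_{12}$. Then
\[
s_1(z)=z+\lambda_1u_{12},\quad s_2(z)=z+\lambda_2u_{21},\quad
s_1(\lambda_2)=\lambda_1+\lambda_2,\quad s_2(\lambda_1)=\lambda_1+n\lambda_2 .
\]
Starting from $\phi_{r_2}(\Lambda_2)=\varphi_2$, we obtain from \eqref{cocycle}
\begin{align*}
\phi_{r_1r_2}(\Lambda_2)&=z+\lambda_1u_{12},\\
\phi_{r_2r_1r_2}(\Lambda_2)&=\varphi_2^{\,n-1}(z+\lambda_1u_{12}+\lambda_2\delta),\\
\phi_{r_1r_2r_1r_2}(\Lambda_2)&=\varphi_1^{-1}(z+\lambda_1u_{12})^{n-1}
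\bigl(z+(\lambda_1+\lambda_2)\delta\bigr).
\end{align*}
If $u_{12}\delta\ne0$, the last expression has a pole along $\varphi_1=0$. The computation
applies to any pair of indices in any GCM. This proves that \eqref{sharp} is
necessary in Theorem \ref{thm-U}.

\section{Construction of admissible modules}

For $C=A$ there is a familiar example. Take $V=\frh\oplus\frn$ over $\BQ$, with
\[
\lambda_i=h_i,\qquad\varphi_i=e_i,\qquad D_i=\ad(e_i),\qquad
\partial_i|_{\frn}=-\ad(f_i),\qquad\partial_i|_{\frh}=0 .
\]
Then (V1)--(V3) follow from the defining relations of $\frg$, and
$\BC\otimes\Sym(\frn)$ is the universal nilpotent Poisson algebra. No bilinear form
is involved. In general we use the following construction.

\begin{prop}\label{prop-univ}
There is an admissible module $V=V_0\oplus N$ of type $(A,C)$ in which $N$ is the
module over the free algebra $\BQ\br{D_i\ (i\in I)}$ defined by the generators
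$\varphi_i$ and the relations \eqref{rel}.
\end{prop}

\begin{pf}
Let $\widetilde N$ be the free module on the $\varphi_i$, graded by
$\deg\varphi_i=\deg D_i=\alpha_i$, and let $\widetilde V=V_0\oplus\widetilde N$ with
$D_i\lambda_j=-c_{ji}\varphi_i$. Let $H_i$ act in degree $\gamma$ as $\br{h_i,\gamma}$.
Define $\partial_k$ on $\widetilde V$ by
\[
\partial_kV_0=0,\quad\partial_k\varphi_j=\delta_{kj}\lambda_j,\quad
\partial_kD_jv=D_j\partial_kv+\delta_{kj}H_jv\quad(v\in\widetilde N).
\]
Then (V2) and (V3) hold. For $v\in\widetilde N$ with $H_iv=pv$ we have
\begin{equation}\label{sl2}
\partial_iD_i^nv=D_i^n\partial_iv+n(p+n-1)D_i^{n-1}v .
\end{equation}
For $i\ne j$ and $m=-a_{ij}$, put $S_{ij}=\ad(D_i)^{m+1}(D_j)$ and
\[
X_i=D_i\varphi_i,\quad Y_{ij}=D_i^{m+1}\varphi_j,\quad
Z_{ij}=mD_i^{m-1}D_j\varphi_i-c_{ij}D_i^m\varphi_j\quad(m\ge1).
\]
Let $J\subset\widetilde N$ be the graded submodule generated by these elements and
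by the $S_{ij}\widetilde N$. We show that $\partial_kJ\subset J$. By (V3), it is enough
to check this on the generators.

We have $\partial_iX_i=-2\varphi_i+2\varphi_i=0$, and $\partial_iY_{ij}=0$ by \eqref{sl2}.
Next, $\partial_jY_{ij}=-c_{ji}D_i^m\varphi_i$, which lies in $J$ if $m\ge1$ and is zero if
$m=0$. Since $\partial_iD_j\varphi_i=-c_{ij}\varphi_j$ and
$H_iD_j\varphi_i=(2-m)D_j\varphi_i$, formula \eqref{sl2} gives
\[
\partial_iZ_{ij}=-mc_{ij}D_i^{m-1}\varphi_j+mc_{ij}D_i^{m-1}\varphi_j=0 .
\]
Also
\[
\partial_jZ_{ij}=(ma_{ji}+c_{ij}c_{ji})D_i^{m-1}\varphi_i=0,
\]
because $c_{ij}c_{ji}=a_{ij}a_{ji}$. The remaining $\partial_k$ kill these elements for
reasons of degree.

On $\widetilde N$ the commutator $[\partial_k,S_{ij}]$ is computed from (V3). It
equals
\[
(m+1)(a_{ij}+m)\ad(D_i)^m(D_j)\quad(k=i),\qquad
-a_{ji}\ad(D_i)^m(D_i)\quad(k=j),
\]
and $0$ for other $k$; so it always vanishes. Thus
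$\partial_kS_{ij}v=S_{ij}\partial_kv$ for $v\in\widetilde N$, and it remains to show that
$S_{ij}\lambda_k\in J$. As $D_i^2\lambda_k\in J$, we have
\[
S_{ij}\lambda_k\equiv-c_{kj}Y_{ij}+(m+1)c_{ki}D_i^mD_j\varphi_i\pmod J .
\]
If $m\ge1$, then $mD_i^mD_j\varphi_i=D_iZ_{ij}+c_{ij}Y_{ij}\in J$. If $m=0$, then
$D_j\varphi_i=Y_{ji}\in J$.

Hence all the operators descend to $V=\widetilde V/J$. The generators of $J$ have
height at least 2 and include the $X_i$, which gives the assertions of (V1) on
$V_{k\alpha_i}$. Local nilpotency of $D_i$ follows from (a) and (b).
\end{pf}

\section{Regularity of the $\tau$-cocycle}

In this section $V$ is an admissible module. By (V2),
\begin{equation}\label{exp}
s_i(v)=\exp(t_iD_i)v\qquad\text{for all } v\in V,
\end{equation}
where the operators are extended linearly over the rational functions $t_i$.
Until the Weyl group relations have been proved, $w$ denotes a word in the
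$s_i$; it acts on $L$ through the corresponding word in the $r_i$.

We call $x=P\tau^\Lambda$ {\em homogeneous of weight} $\Lambda+\beta$ if $P$ is homogeneous
of degree $\beta$, where we allow powers of the $\varphi_k$ in the denominator of $P$.
As $t_i$ has degree $-\alpha_i$, the automorphism $s_i$ of $R[\varphi_i^{-1}][L]$
preserves weights. We denote by $\ord_i$ the $\varphi_i$-adic valuation of the field
of fractions of $R$. We set $\partial_i\tau^\Lambda=0$, $\ord_i(P\tau^\Lambda)=\ord_i(P)$ and
$d_i(P\tau^\Lambda)=d_i(P)$. For $k\ne i$, the derivation $\partial_i$ kills $\varphi_k$, so
$d_i$ is also defined on $R[\varphi_k^{-1}]$.

\subsection{The order of the pole}

\begin{lem}\label{lem-comm}
If $j\ne i$, then $\partial_j$ commutes with $s_i$ on $R[\varphi_i^{-1}][L]$.
\end{lem}

\begin{pf}
We have $[\partial_j,D_i]=0$ on $N$ by (V3), and on $V_0$ for reasons of degree. Since
$\partial_jt_i=0$, formula \eqref{exp} shows that $\partial_js_i$ and $s_i\partial_j$ agree on $V$.
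Both vanish on $\tau^\Lambda$, and both are derivations along the homomorphism $s_i$.
\end{pf}

\begin{lem}\label{lem-ord}
Let $x\ne0$ be a homogeneous element of weight $\mu$ in $R[L]$, or in
$R[\varphi_k^{-1}][L]$ with $k\ne i$. Then
\begin{equation}\label{ord}
\ord_i s_i(x)=\br{h_i,\mu}-d_i(x).
\end{equation}
\end{lem}

\begin{pf}
Both sides are additive in $x$, and the formula holds for $x=\tau^\Lambda$. So it
suffices to treat $x=P\in R$, of degree $\beta$. Write $t=t_i$.

By (V1), the space $N'=\bigoplus_{\gamma\ne0,\alpha_i}V_\gamma$ is stable under $D_i$ and
$\partial_i$. By (V3), the operators $e=D_i$, $f=-\partial_i$ and $h$, where $h$ acts on $V_\gamma$ as
$\br{h_i,\gamma}$, make $N'$ an $\mathfrak{sl}_2$-module. As $e$ and $f$ are locally
nilpotent, this action integrates to $SL_2$. For $v\in N'$ put
\[
\bar v=\exp(t^{-1}f)v=\sum_{k\ge0}\frac1{k!}
\Bigl(-\frac{\varphi_i}{\lambda_i}\Bigr)^k\partial_i^kv\ \in R[\lambda_i^{-1}].
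\]
If $v\in V_\gamma$, then $\bar v$ has degree $\gamma$. Since $\partial_i(t^{-1})=1$, we have
$\partial_i\bar v=0$. The substitution $v\mapsto\bar v$, with $\lambda$ and $\varphi_i$ fixed,
is an automorphism of $R[\lambda_i^{-1}]$. Hence
\[
R[\lambda_i^{-1}]=B[\varphi_i],\qquad B=\BC[\lambda,\lambda_i^{-1}][\,\bar v\ (v\in N')\,],
\]
where $\varphi_i$ is transcendental over $B$, and $\partial_i$ acts as
$\lambda_i\,d/d\varphi_i$.

In $SL_2$ we have the identity
\[
\exp(te)\exp(-t^{-1}f)=\begin{pmatrix}0&t\\-t^{-1}&1\end{pmatrix}
=\exp(t^{-1}f)\,\dot r\,t^{-h},\qquad
\dot r=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Since $s_i(t)=-t$, it follows for $v\in V_\gamma\subset N'$ that
\[
s_i(\bar v)=\exp(te)\exp(-t^{-1}f)v=t^{-\br{h_i,\gamma}}\,\overline{\dot rv}
\ \in\varphi_i^{\br{h_i,\gamma}}B .
\]
Therefore $s_i(b)\in\varphi_i^{\br{h_i,\gamma}}B$ for every $b\in B$ of degree $\gamma$.

Now write $P=\sum_{k=0}^db_k\varphi_i^k$ with $b_k\in B$ of degree $\beta-k\alpha_i$ and
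$b_d\ne0$. Then $d=d_i(P)$, and
\[
s_i(P)=\sum_{k=0}^db_k^*\,\varphi_i^{\br{h_i,\beta}-k}
\qquad\text{with } b_k^*\in B,\quad b_d^*\ne0 .
\]
The order of this element is $\br{h_i,\beta}-d$.
\end{pf}

Let $j\ne i$. Then $s_i$ preserves both the weight and, by Lemma \ref{lem-comm}, the
degree $d_j$. Hence Lemma \ref{lem-ord} gives
\begin{equation}\label{inv}
\ord_j s_js_i(x)=\ord_j s_j(x)\qquad(j\ne i)
\end{equation}
for every nonzero homogeneous $x\in R[L]$, and so for every quotient of two such
elements.

\subsection{Proof of Theorem \ref{thm-crit}}

For homogeneous $x\in R[L]$ we have $s_i(x)\in R[\varphi_i^{-1}][L]$. Thus
$s_i(x)\in R[L]$ if and only if $\ord_is_i(x)\ge0$, and (2) is equivalent to (3) by
Lemma \ref{lem-ord}.

Let $\CU$ be the set of nonzero homogeneous $x\in R[L]$ which satisfy (2). Let
$x\in\CU$ and $i\in I$. Then $s_i(x)\in R[L]$ and $s_i(s_i(x))=x\in R[L]$. For $j\ne i$,
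\eqref{inv} gives $\ord_js_j(s_i(x))\ge0$. Hence $s_i(x)\in\CU$. So $\CU$ is stable
under all words, and (2) implies (1). The converse is trivial. \hfill Q.E.D.

\subsection{Proof of Theorems \ref{thm-W} and \ref{thm-reg}}\label{sec-pf}

We first work over $R$. If $\Lambda$ is dominant, then $\tau^\Lambda\in\CU$, so
$\phi_w(\Lambda)\in R$ for every word $w$.

For $x=P\tau^\Lambda\in\CU$, write $w(x)=P^w\tau^{w\Lambda}$ with $P^w\in R$, and put
$\beta=\Lambda-w\Lambda$. Besides the $Q$-grading, $R$ has the {\em total degree}, for which
$V$ has degree 1. For $v\in V$, the element $s_i(v)$ has total degree 1 and agrees
with $v$ at $\lambda=0$. By induction on the length of $w$ we get
\begin{equation}\label{zero}
P^w|_{\lambda=0}=P|_{\lambda=0}\prod_i\varphi_i^{\beta_i},
\end{equation}
and, if $P$ is a form of total degree $d$, then $P^w$ is a form of total degree
$d+\sum_i\beta_i$.

Suppose that $w$ represents $1\in W$. Then $w$ fixes the $\lambda_j$, and $\beta=0$. For
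$P=1$ and $\Lambda$ dominant, $P^w$ is a constant, equal to 1 by \eqref{zero}. Since
dominant weights generate $L$, the word $w$ fixes every $\tau^\Lambda$. Next let
$0\ne v\in V_\gamma$ with $\gamma\ne0$. Choose $\Lambda$ with all $\br{h_i,\Lambda}$ so large
that $v\tau^\Lambda\in\CU$. Then $v^w$ is a linear form of degree $\gamma$. It does not involve
$\lambda$, and so $v^w=v$ by \eqref{zero}. Thus $w$ is the identity, and $W$ acts.

Let $N_\BZ\subset N$ be the $\BZ$-span of the elements \eqref{div}. In each degree it is
a lattice of full rank, and in degree $\alpha_i$ it is $\BZ\varphi_i$. Hence
$R_\BZ=\BZ[\lambda][N_\BZ]$ is a polynomial ring over $\BZ$, with each $\varphi_i$ among its
variables, and $R=\BC\otimes R_\BZ$. By \eqref{si} we have
$s_i(R_\BZ)\subset R_\BZ[\varphi_i^{-1}]$. If $\Lambda$ is dominant and
$\phi_w(\Lambda)\in R_\BZ$, then \eqref{cocycle} gives
\[
\phi_{r_iw}(\Lambda)\in R_\BZ[\varphi_i^{-1}]\cap R=R_\BZ .
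\]
So $\phi_w(\Lambda)\in R_\BZ$ for all $w$.

Finally, let $\CA_0$ be a nilpotent differential algebra, and take for $V$ the module
of Proposition \ref{prop-univ}. By \eqref{rel} there is a surjective homomorphism
$\pi:R[L]\to\CA[L]$ which preserves the symbols $\lambda_j$, $\tau^\Lambda$ and
$D_{i_1}\cdots D_{i_p}\varphi_j$. After $\varphi_i$ is inverted, $\pi$ commutes with
$s_i$. As $\CU$ is stable, $w(\pi(x))=\pi(w(x))$ for every $x\in\CU$ and every word $w$.
A word representing $1\in W$ therefore fixes $\pi(\CU)$, and hence all of $\CK[L]$, since
the generators $\pi(v)$ and $\tau^\Lambda$ are ratios of elements of $\pi(\CU)$ or zero.
This proves Theorem \ref{thm-W}. Taking $x=\tau^\Lambda$ with $\Lambda$ dominant shows that
the cocycle of $\CA$ lies in $\pi(R_\BZ)$, which proves Theorem \ref{thm-reg}.
\hfill Q.E.D.

\subsection{Proof of Theorem \ref{thm-irr}}

(1) The element $\phi_w(\Lambda)\tau^{w\Lambda}\in\CU$ has weight $\Lambda$. So $\phi_w(\Lambda)$
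has degree $\beta$ and satisfies the equations, as do its multiples by $\BC[\lambda]$.
Its value at $\lambda=0$ is given by \eqref{zero}. Conversely, if $P\ne0$ is a solution
of degree $\beta$, then $P\tau^{w\Lambda}\in\CU$. Hence
$w^{-1}(P\tau^{w\Lambda})=P'\tau^\Lambda$ with $P'\in R$ of degree 0, that is,
$P'\in\BC[\lambda]$. Thus $P=w(P')\phi_w(\Lambda)$.

(2) Put $\phi=\phi_w(\Lambda_j)$. It has nonzero degree, and $d_i(\phi)\le\delta_{ij}$ for all
$i$. We claim that, if $\phi=P_1P_2$ in $R$ and $d_i(P_1)=0$ for all $i$, then $P_1$ is
constant. Indeed, the factors are homogeneous; let $\gamma$ be the degree of $P_1$. By
Theorem \ref{thm-crit}, the elements
\[
x_1=P_1\tau^{-\gamma},\qquad x_2=P_2\tau^{w\Lambda_j+\gamma},
\]
of weights $0$ and $\Lambda_j$, belong to $\CU$. Since
$w^{-1}(x_1)\,w^{-1}(x_2)=\tau^{\Lambda_j}$, the element $w^{-1}(x_1)$ is a unit of $R[L]$
of weight 0. It is therefore a constant, and so is $x_1$.

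By the additivity of $d_i$, in any factorization of $\phi$ into two factors one factor
has all $d_i$ equal to 0. So $\phi$ is irreducible. The claim with $P_1=\phi$ shows that
$d_j(\phi)=1$. Thus $\phi$, taken up to a scalar, determines $j$, and its degree
determines $w\Lambda_j$. Conversely, if $w\Lambda_j=w'\Lambda_k$, then $j=k$, as one sees
modulo $Q$. By (1) the two polynomials divide each other and agree at $\lambda=0$, where they
are nonzero. Hence they are equal. \hfill Q.E.D.

\section{The actions defined by a matrix $U$}

In this section we prove that \eqref{sharp} is sufficient in Theorem \ref{thm-U}.
Necessity was shown in Section \ref{sec-nec}.

\subsection{Proof of the conjecture}

Assume first that $u_{ji}=a_{ji}u_{ij}$ whenever $a_{ij}=-1$. This holds under the
hypothesis of the conjecture. Put
\[
\CA_0=\BC[\varphi],\qquad D_i=\sum_ju_{ij}\frac{\partial}{\partial\varphi_j},\qquad C={}^tA .
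\]
The $D_i$ commute, and $D_iD_k\varphi_j=0$. So (a) and (b) of \eqref{rel} hold by
\eqref{U}, and (c) holds trivially for $m\ge2$. For $m=1$, (c) is our assumption.
The action \eqref{si} is now \eqref{siU}, and the nonzero elements \eqref{div} are
among the $\varphi_j$ and the $u_{ij}$. Theorem \ref{thm-reg} gives the assertion.

\subsection{Exceptional pairs}

Now assume only \eqref{sharp}. We call $\{k,l\}$ {\em exceptional} if, after a suitable
ordering, $a_{lk}=-1$ and $u_{kl}\ne a_{kl}u_{lk}$. By \eqref{U} and \eqref{sharp}, we then have
\[
a_{lk}=-1,\qquad a_{kl}\le-4,\qquad u_{lk}=0 .
\]
For each such $(k,l)$ we introduce an indeterminate $\xi_{kl}$ of degree
$\alpha_k+\alpha_l$. For all other ordered pairs we put $\xi_{kl}=0$.

Let $A^0=(a^0_{ij})$ and $U^0$ be obtained from $A$ and $U$ by replacing both entries of
every exceptional pair by 0. Let $V$ be the module of Proposition \ref{prop-univ} of
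type $(A^0,{}^tA^0)$, and denote its automorphisms \eqref{si} by $s_i^0$. On
$N\oplus\sum_{k,l}\BQ\xi_{kl}$ define $\widehat D_i$ by
\[
\widehat D_i\varphi_l=D_i\varphi_l+\xi_{il},\qquad\widehat D_i\xi_{kl}=0,\qquad
\widehat D_iv=D_iv\quad(v\in N\text{ of height}\ge2).
\]
Put $R'=R[\xi]$, and define weight-preserving involutions $s_i$ of $R'[\varphi_i^{-1}][L]$ by
\[
s_i(\lambda_l)=\lambda_l-a_{il}\lambda_i,\quad s_i(v)=\exp(t_i\widehat D_i)v,\quad
s_i(\tau^\Lambda)=\varphi_i^{\br{h_i,\Lambda}}\tau^{r_i\Lambda},
\]
for $v\in N\oplus\sum\BQ\xi_{kl}$. Here $L$ and $r_i$ refer to $A$. The previous subsection
applies to $(A^0,U^0)$ and gives a homomorphism $\pi:R\to\BC[\lambda,\varphi]$. Extended by
$\xi_{kl}\mapsto u_{kl}$, it carries these $s_i$ to \eqref{siU}.

\begin{lem}\label{lem-ne}
Suppose that $i\ne j$ and that $\{i,j\}$ is not exceptional. Put $g=s_js_is_j$. Then
$\ord_jg(P\tau^\Lambda)\ge0$ for all $P\in R'$ and $\Lambda\in L$.
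\end{lem}

\begin{pf}
The field generated by $\lambda_i,\lambda_j$ and the $V_\gamma$ with
$0\ne\gamma\in\BZ\alpha_i+\BZ\alpha_j$ is stable under $s_i$ and $s_j$, and on it
$s_i=s_i^0$ and $s_j=s_j^0$. So \eqref{ord} and \eqref{inv} apply there. They show that
$\varphi_j$, $s_j(\varphi_i)$ and $s_js_i(\varphi_j)$ have orders $1$, $a_{ji}$ and $1$. Hence
\[
\ord_jg(\tau^\Lambda)=\br{h_j,r_ir_j\Lambda}+a_{ji}\br{h_i,r_j\Lambda}+\br{h_j,\Lambda}=0 .
\]
It remains to show that $\ord_jg(v)\ge0$ for homogeneous $v\in N$.

Put $t'=s_j(t_i)$, $t''=s_js_i(t_j)$ and $g^0=s_j^0s_i^0s_j^0$. Then
\[
g(v)=\exp(t_j\widehat D_j)\exp(t'\widehat D_i)\exp(t''\widehat D_j)v,
\]
and $g^0(v)$ is given by the same formula with $D$ in place of $\widehat D$. Thus
$g(v)=g^0(v)$ in height $\ge2$, and
\[
g(\varphi_l)=g^0(\varphi_l)+(t_j+t'')\xi_{jl}+t'\xi_{il}.
\]
By \eqref{inv}, applied to $x=s_j^0(v)$, we have $\ord_jg^0(v)=\ord_jv\ge0$. Also
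$\ord_jt'=-a_{ji}\ge0$. Finally,
\[
t_j+t''=s_j\bigl(s_i(t_j)-t_j\bigr)=\frac{s_j(M)}{\varphi_j\,s_js_i(\varphi_j)},\qquad
M=s_i(\lambda_j)\varphi_j-\lambda_js_i(\varphi_j).
\]
The element $M\in R[\varphi_i^{-1}]$ has degree $\alpha_j$, and $\partial_jM=0$ by Lemma
\ref{lem-comm}. So either $M=0$ or $\ord_js_j(M)=2$ by \eqref{ord}. In both cases
$\ord_j(t_j+t'')\ge0$.
\end{pf}

\begin{lem}\label{lem-ex}
Suppose that $\{j,k\}$ is exceptional. Let $\Lambda$ be dominant, and let $P\in R'$ be
homogeneous of degree $\beta\in Q_+$, with $\br{h_k,\Lambda-\beta}\le0$. Then
$\ord_js_j(P\tau^{\Lambda-\beta})\ge0$.
\end{lem}

\begin{pf}
Let $E_+$ (resp.\ $E_-$) be the set of $l$ such that $\{j,l\}$ is exceptional and
$a_{jl}\le-4$ (resp.\ $a_{jl}=-1$). For $\gamma\in Q$ put
\[
\omega(\gamma)=\gamma_j+\sum_{l\ne j}a^0_{jl}\gamma_l-\sum_{l\in E_+}\gamma_l .
\]
For $0\ne v\in V_\gamma$ we have $d_j(v)\le\gamma_j$, so \eqref{ord} gives
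$\ord_js_j^0(v)\ge\gamma_j+\sum_{l\ne j}a^0_{jl}\gamma_l$. On $N$, the map $s_j$ differs from
$s_j^0$ only by the terms $t_j\xi_{jl}$ in $s_j(\varphi_l)$, $l\in E_+$. It follows that
$\ord_js_j(y)\ge\omega(\deg y)$ for every homogeneous generator $y$ of $R'$, except for
$y=\xi_{lj}$ with $l\in E_-$, where the order is $\omega(\deg y)-1$. In a monomial of
degree $\beta$, the variable $\xi_{lj}$ occurs at most $\min(\beta_j,\beta_l)$ times. Hence
\begin{align*}
\ord_js_j(P\tau^{\Lambda-\beta})
&\ge\br{h_j,\Lambda-\beta}+\omega(\beta)-\sum_{l\in E_-}\min(\beta_j,\beta_l)\\
&\ge-\beta_j+3\sum_{l\in E_+}\beta_l+\sum_{l\in E_-}\bigl(\beta_l-\min(\beta_j,\beta_l)\bigr).
\end{align*}
The hypothesis $\br{h_k,\Lambda-\beta}\le0$ implies $|a_{kj}|\beta_j\le2\beta_k$. If $k\in E_+$,
then $\beta_j\le2\beta_k$, and the bound is at least $3\beta_k-\beta_j\ge0$. If $k\in E_-$,
then $a_{kj}\le-4$, so $2\beta_j\le\beta_k$, and the bound is at least $\beta_k-2\beta_j\ge0$.
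\end{pf}

\subsection{Proof of Theorem \ref{thm-U}}

Let $\Lambda$ be dominant. We show by induction on the length of a reduced word $w$ that
$x=w(\tau^\Lambda)$ and all the $s_j(x)$ belong to $R'[L]$. This is clear for the empty
word.

Suppose that it holds for $w$ and that $s_kw$ is reduced. Then $x'=s_k(x)$ and
$s_k(x')=x$ belong to $R'[L]$. Write $x'=P\tau^{\Lambda-\beta}$, with $P$ of degree $\beta$.
Since $s_kw$ is reduced, $w^{-1}h_k$ is a positive coroot \cite[Lemma 3.11]{Kac}, and so
\[
\br{h_k,\Lambda-\beta}=-\br{h_k,w\Lambda}\le0 .
\]
Let $j\ne k$. As $s_j(x')\in R'[\varphi_j^{-1}][L]$, we need only check that
$\ord_js_j(x')\ge0$. If $\{j,k\}$ is exceptional, this is Lemma \ref{lem-ex}. Otherwise it
follows from Lemma \ref{lem-ne}, because $s_j(x')=s_js_ks_j(s_j(x))$ and $s_j(x)\in R'[L]$.
This completes the induction.

Since $s_i(R_\BZ[\xi])\subset R_\BZ[\xi][\varphi_i^{-1}]$, the argument of Section
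\ref{sec-pf} shows that the coefficient of $\tau^{w\Lambda}$ in $w(\tau^\Lambda)$ lies in
$R_\BZ[\xi]$. Applying $\pi$ gives the theorem. \hfill Q.E.D.

\section{Regularity of quantum $\tau$-functions}

We now prove Theorem \ref{thm-q}. Write $U_-=U(\frn_-)$, and let $F_k(\nu)$ be the product
of the $k$ rightmost powers in $F_w(\nu)$. Let $M(\nu)$ be the Verma module, which is
free over $U_-$ on its highest weight vector $v_\nu$. The vector $F_k(\nu)v_\nu$ is killed
by all the $e_j$, and $h_{i_{k+1}}$ acts on it as $n_{k+1}(\nu)-1$. So the spaces
$M_k=U_-F_k(\nu)v_\nu$ form a decreasing chain of submodules. Let $L(\Lambda)$ be the
irreducible module with highest weight vector $v_\Lambda$; every $f_i$ is locally nilpotent
on it.

\begin{lem}\label{lem-q}
The vector $y_k=F_k(\nu+\Lambda)(v_\nu\otimes v_\Lambda)$ belongs to $M_k\otimes L(\Lambda)$.
\end{lem}

\begin{pf}
This is clear for $k=0$. Assume it for $k$, and put $i=i_{k+1}$ and $n=n_{k+1}(\nu+\Lambda)$.
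A power of $f_i$ kills the generator of $M_k/M_{k+1}$, and $\ad(f_i)$ is locally nilpotent
on $U_-$. Hence $f_i$ is locally nilpotent on $(M_k/M_{k+1})\otimes L(\Lambda)$. The vector
$y_k$ is the image of $F_k(\nu+\Lambda)v_{\nu+\Lambda}$ under the homomorphism
$M(\nu+\Lambda)\to M(\nu)\otimes L(\Lambda)$, so $e_iy_k=0$ and $h_iy_k=(n-1)y_k$. Its class in
$(M_k/M_{k+1})\otimes L(\Lambda)$ thus generates a finite-dimensional
$\mathfrak{sl}_2$-module, and is killed by $f_i^n$. This means that
$y_{k+1}=f_i^ny_k\in M_{k+1}\otimes L(\Lambda)$.
\end{pf}

Apply the $\frn_-$-homomorphism $L(\Lambda)\to L(\Lambda)/\frn_-L(\Lambda)=\BC$ to the second
factor. We obtain $F_k(\nu+\Lambda)v_\nu\in M_k$, that is,
\[
F_k(\nu+\Lambda)=\Phi_k(\nu)F_k(\nu)
\]
with $\Phi_k(\nu)\in U_-$, which is unique since $U_-$ has no zerodivisors.

We show by induction that $\Phi_k(\nu)$ is polynomial in the numbers
$\lambda_i=\br{h_i,\nu+\rho}$. We have $\Phi_0=1$. Put $f=f_{i_{k+1}}$ and $n=n_{k+1}(\nu)$, a
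linear form in the $\lambda_i$. Then $n_{k+1}(\nu+\Lambda)=n+m$, where $m\ge0$ does not depend on
$\nu$, and
\[
\Phi_{k+1}(\nu)f^n=f^{n+m}\Phi_k(\nu).
\]
Choose $K$ such that $\ad(f)^{K+1}$ kills the coefficients of $\Phi_k$. Multiplying by $f^K$
on the right and cancelling $f^n$, we get
\[
\Phi_{k+1}(\nu)f^K=\sum_{l=0}^K\binom{n+m}{l}\ad(f)^l(\Phi_k(\nu))\,f^{K+m-l}.
\]
The right hand side is a polynomial in $\lambda$. Its values on the Zariski dense set
$\BZ_{>0}^I$ lie in the subspace $U_-f^K$, and hence so do its coefficients. Cancelling $f^K$
shows that $\Phi_{k+1}$ is a polynomial. \hfill Q.E.D.

\section{Concluding remarks}

We have shown that the regularity of the $\tau$-cocycle does not depend on
symmetrizability, in the Poisson family, in the family of \cite{NY1}, and for enveloping
algebras. We add three remarks.

\smallskip\noindent
(1) The equivalence of (1) and (2) in Theorem \ref{thm-crit} is an analogue of the
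invariance of upper bounds of cluster algebras, due to Berenstein, Fomin and Zelevinsky
\cite{BFZ}. The reduction of irreducibility to a statement about units follows the
argument of Geiss, Leclerc and Schr\"oer \cite{GLS} for cluster variables. For reductive
groups, closely related Weyl group symmetries without poles, on spaces of intertwiners
and on the cotangent bundle of the basic affine space, were constructed by Ginzburg and
Riche \cite{GR}. The restriction of intertwiners to Verma submodules, used in Lemma
\ref{lem-q}, is the mechanism of the dynamical Weyl group of Tarasov, Varchenko and
Etingof; see \cite{EV} for the symmetrizable case.

\smallskip\noindent
(2) Theorems \ref{thm-crit} and \ref{thm-irr} concern the polynomial ring $R$ of an
admissible module. Irreducibility need not survive specialization, as the formula for
$\phi_{r_2r_1r_2}(\Lambda_2)$ in Section \ref{sec-nec} shows. In particular we make no claim
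about the irreducibility of the special polynomials of the Painlev\'e equations.

\smallskip\noindent
(3) Kuroki's theorem has a $q$-difference version, whose formulation requires a
symmetrizable GCM. We do not extend that version.

\end{document}
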